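\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\cR{\mathcal{R}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Trading copies for depth in gapless ground state energy estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the ground state energy of a Hamiltonian \(H\) can be estimated from \(N\) copies of a state with squared overlap \(p\), when each circuit contains at most \(T\) layers of queries to \(e^{\pm iH}\) and no spectral gap is assumed. Once \(N\) and \(T\) exceed mild thresholds, the minimax error is of order \((1-p)\log^2(e/p)/(T\min(T,\log N))\). In particular, depth \(o(1/\varepsilon)\) suffices for precision \(\varepsilon\) at every fixed overlap, with one ancilla qubit and total evolution time \(\varepsilon^{-1}\operatorname{polylog}(1/\varepsilon)\). For \(\log\log T \ll \log N \ll T\) we obtain the exact constant, both for Hadamard tests and for general circuits. The lower bound allows adaptivity, entanglement across copies and parallel queries, and it is attained by sequential circuits acting on one copy at a time. The gain comes from the excited energies all lying on one side of the target. We exploit this with a one-sided kernel, and we show that no such gain is possible for an interior eigenvalue.
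\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Estimating the smallest eigenvalue of a Hamiltonian from a trial state is one of the main intended uses of a quantum computer. The total evolution time needed for this task is now known up to constants \cite{JW26,SdW26}. On an early fault-tolerant machine, however, the binding constraint is the depth of a single circuit, since a circuit can be repeated many times but cannot be made arbitrarily long. Many algorithms have been designed with this constraint in mind \cite{LT22,DLT22,WFZZJ23,DL23,NLY23,QMEGS}. Without a spectral gap, the smallest depth at which a given precision can be reached has not been determined.

Let \(H\) be a \(d\times d\) Hermitian matrix with \(\|H\|\le 1\) and smallest eigenvalue \(E_0\), and let \(U=e^{iH}\). Let \(\psi\) be a unit vector whose projection on the ground space has squared norm at least \(p\in(0,1)\). The spectral measure \(\nu\) of \(H\) in the state \(\psi\) can then be written as
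\begin{equation}\label{model}
  \nu = p\,\delta_{E_0} + (1-p)\,\nu', \qquad \supp(\nu')\subset[E_0,1],
\end{equation}
where \(\nu'\) is an unknown probability measure. The number \(p\) is known, and \(\nu'\) may have mass arbitrarily close to \(E_0\). Statistically, (\ref{model}) is a location model with one-sided contamination. It is observed through the moments \(\hat\nu(k)=\langle\psi,U^k\psi\rangle=\int e^{ikE}\,\nu(dE)\).

We consider two classes of algorithms. A \emph{\((T,N)\)-algorithm} is a sequence of runs which together consume at most \(N\) copies of \(\psi\). A run starts from fresh copies and ancillas, applies at most \(T\) query layers interleaved with arbitrary unitaries not depending on \((H,\psi)\), and ends with a measurement. A query layer applies controlled-\(U\) to any number of disjoint registers, or applies controlled-\(U^{-1}\) to any number of disjoint registers. (A layer using both counts as two.) Only classical outcomes are kept between runs, and each run may be chosen as a function of the earlier outcomes. For fixed \(T,N,p\), we require the total number of runs, queries and recorded bits to be \(d^{o(1)}\) as \(d\to\infty\). This holds for every algorithm whose size is polynomial in the number of qubits.

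A \emph{Hadamard test} uses one copy of \(\psi\), one ancilla qubit and controlled-\(U^k\). It returns a sign with mean \(\re(e^{i\vartheta}\hat\nu(k))\), where the phase \(\vartheta\) can be chosen freely. A \emph{\((T,N)\)-Hadamard algorithm} performs at most \(N\) adaptively chosen Hadamard tests with \(|k|\le T\). This is the class used in much of the early fault-tolerant literature.

\subsection{Related work}

Phase estimation \cite{Kit95} reaches precision \(\varepsilon\) at depth of order \(1/\varepsilon\) when \(p\) is constant. For general \(p\), Lin and Tong \cite{LT22} obtain depth \(\tilde O(1/\varepsilon)\) with Hadamard tests by locating the first jump of a smoothed distribution function. Dong, Lin and Tong \cite{DLT22} use coherent filters to reduce the number of repetitions from about \(p^{-2}\) to about \(p^{-1}\). Berry et al.\ \cite{Ber24} optimize constants in phase estimation using Kaiser and prolate windows. When the depth is unrestricted, Jeffery and Witteveen \cite{JW26} and Somma and de Wolf \cite{SdW26}, following Mande and de Wolf \cite{MdW23}, show that the total number of queries is of order \(1/(\sqrt p\,\varepsilon)\).

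Depth well below \(1/\varepsilon\) has been obtained under two kinds of assumptions. The first is a spectral gap \(\Delta\gg\varepsilon\), or a comparable condition on the spectral measure, under which depth \(\tilde O(1/\Delta)\) suffices \cite{WFZZJ23,DL23}. The second is an overlap close to one. Ding and Lin \cite{DL23} achieve depth \(O(\sqrt{1-p}/\varepsilon)\) for \(p>0.71\). Ni, Li and Ying \cite{NLY23} improve this to \(O((1-p)/\varepsilon)\). More precisely, for \(p>4-2\sqrt3\) and \(T\) a power of two, they achieve any error larger than
\begin{equation}\label{rate:rpe}
  \frac1T\arcsin\left(\frac{1-p}{p}\right).
\end{equation}
Extensions to several dominant eigenvalues appear in \cite{LNY23,QMEGS}. For fixed \(p<1\) and no gap, all of these guarantees require depth at least a constant multiple of \(1/\varepsilon\), however many copies are used. Krylov methods converge at a rate close to \(1/T^2\) when the moments are known exactly \cite{KW92}. Their behavior under noise is studied in \cite{ELN22}.

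Less is known about lower bounds at restricted depth, a problem raised in \cite{WFZZJ23}. Tong \cite{Tong21} shows that the product of depth and total evolution time is \(\Omega(\varepsilon^{-2})\). Kimura and Mitarai \cite{KM26a} prove Fisher information bounds for specific nonadaptive circuits and ask for bounds that do not depend on the circuit design. In \cite{KM26b}, they bound the Fisher information of circuits with a single parallel layer. These bounds decay polynomially in the number of copies, so they do not exclude constant depth with \(\operatorname{poly}(1/\varepsilon)\) copies.

In statistics, Carpentier, Delattre, Roquain and Verzelen \cite{CDRV21} showed that one-sided contamination of a Gaussian location model is easier, by a logarithmic factor, than two-sided contamination. Their estimator uses the growth of Chebyshev polynomials at an endpoint. The mechanism behind our upper bound is of the same kind. Our lower bound uses the duality between moment matching and polynomial approximation \cite{WY20}.

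\begin{definition}
The minimax error \(\varepsilon^*(T,N,p)\) is the infimum of all \(\varepsilon\) for which some \((T,N)\)-algorithm returns \(\hat E\) with \(P\{|\hat E-E_0|\le\varepsilon\}\ge\frac23\), for every \(d\) and every pair \((H,\psi)\) satisfying (\ref{model}). The quantity \(\varepsilon^*_{\mathrm H}(T,N,p)\) is defined in the same way with \((T,N)\)-Hadamard algorithms. Note that \(\varepsilon^*\le\varepsilon^*_{\mathrm H}\).
\end{definition}

\subsection{A preview of the interaction between depth and copies}\label{sec:preview}

Let \(Q\) be a trigonometric polynomial of degree at most \(T\) with \(0\le Q\le M\) everywhere and \(Q\le1\) on \([0,2]\). For \(x\in[-1,1]\), consider the smoothed spectrum
\begin{equation}\label{def:S}
  S(x)=\int Q(E-x)\,\nu(dE).
\end{equation}
If \(E_0\ge x\), then \(S(x)\le1\). If \(E_0=x-h\), then \(S(x)\ge pQ(-h)\). The two cases can be told apart as soon as \(pQ(-h)>1\), at a cost of about \(M\) coherent circuits or \(M^2\) Hadamard tests. The question is therefore how fast \(Q\) can rise to the left of the origin.

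For bounded \(M\), Bernstein's inequality gives \(Q(-h)\le1+MTh\), which forces \(h\gtrsim(1-p)/T\). Now let \(M=e^L\) be large. Ignoring periodicity, consider the function
\begin{equation}\label{kaiser}
  \cos^2\left(\tfrac T2\sqrt{x(x+a)}\right),\qquad a=\frac{2L}{T},
\end{equation}
which is a variant of the Kaiser kernel \cite{KS80}. It has exponential type \(T\), it is at most \(1\) for \(x\ge0\), and it is at most \(e^L\) on \(\R\). Its main lobe has width \(2L/T\), much wider than the usual resolution \(1/T\). Yet at \(x=-h\) with \(h\ll a\), it is approximately \(\cosh^2(\sqrt{LTh/2})\). Widening the lobe has made its edge steeper, and the condition \(pQ(-h)>1\) is met at \(h\asymp1/(TL)\).

\subsection{Two-sided kernels miss the constant}

The kernel (\ref{kaiser}) is also small to the left of its main lobe. This is unnecessary, because no eigenvalue lies there once \(E_0\) has been roughly located. For fixed \(p\), it turns out to cost a factor \(4/\pi\) in the error. The optimal kernel keeps oscillating with very large amplitude on the whole negative half-line. We construct it in Section \ref{sec:filter}.

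\subsection{Main contribution}\label{sec:main}

Our first result gives the order of the minimax error.

\begin{theorem}\label{thm:rate}
There is a universal constant \(C\) such that, if \(T\ge C\log\frac{1}{p(1-p)}\) and \(N\ge\big(\frac{\log T}{p(1-p)}\big)^{C}\), then
\begin{equation}\label{rate}
  \varepsilon^*(T,N,p)\asymp\varepsilon^*_{\mathrm H}(T,N,p)\asymp
  \begin{cases}
    \dfrac{(1-p)\log^2(e/p)}{T\log N} &\textit{if }\log N\le T,\\[2ex]
    \dfrac{(1-p)\log^2(e/p)}{T^2} &\textit{if }\log N> T.
  \end{cases}
\end{equation}
\end{theorem}

Fix any \(p\in(0,1)\). With \(\operatorname{polylog}(1/\varepsilon)\) Hadamard tests, the optimal depth is of order \(1/(\varepsilon\log\log(1/\varepsilon))\). The total evolution time is then within logarithmic factors of the Heisenberg limit. With \(\operatorname{poly}(1/\varepsilon)\) copies, the optimal depth is of order \(1/(\varepsilon\log(1/\varepsilon))\). No number of copies brings the depth below order \(\varepsilon^{-1/2}\).

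To state the exact constant, define \(\alpha=\alpha(p)>0\) by
\begin{equation}\label{def:alpha}
  \cosh^2\left(\frac\alpha2\right)=\frac1p,\qquad\text{that is,}\qquad \alpha=\log\frac{1+\sqrt{1-p}}{1-\sqrt{1-p}}.
\end{equation}
Define the increasing bijection \(\kappa:[0,1]\to[0,1]\), whose graph is half an arch of a rescaled cycloid, and the function \(\cR\) by
\begin{equation}\label{def:kappa}
  \kappa\left(\frac{t+\sin t}{\pi}\right)=\frac{1-\cos t}{2}\quad(0\le t\le\pi),
  \qquad
  \cR(L)=\frac{L}{\pi T}\,\kappa\left(\frac\alpha L\right)\quad(L\ge\alpha).
\end{equation}

\begin{theorem}\label{thm:sharp}
Fix \(c>0\). Let \(T\to\infty\), and let \(N\) and \(p\) vary so that \(\log\log T+\log\frac1{1-p}=o(\log N)\) and \(\log N=o(T)\).
\begin{enumerate}[label=(\roman*)]
  \item If \(p\ge N^{-1+c}\), then \(\varepsilon^*(T,N,p)\sim\cR(\log N)\).
  \item If \(p\ge N^{-1/2+c}\), then \(\varepsilon^*_{\mathrm H}(T,N,p)\sim\cR(\frac12\log N)\).
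\end{enumerate}
In particular, if \(p\) is fixed, then
\begin{equation}\label{rate:fixed}
  \varepsilon^*(T,N,p)\sim\frac{\pi\alpha^2}{16\,T\log N},\qquad
  \varepsilon^*_{\mathrm H}(T,N,p)\sim\frac{\pi\alpha^2}{8\,T\log N}.
\end{equation}
\end{theorem}

\begin{remark}[Parallelism and coherence]
The upper bounds use one copy and one ancilla qubit per run, while the lower bound on \(\varepsilon^*\) allows parallel queries and joint measurements on all copies. Hence parallelism does not improve even the leading constant in the worst case. This should be compared with the gains from parallelism for inputs supported on two levels \cite{KM26b}. By (\ref{rate:fixed}), general circuits improve on Hadamard tests by a factor of exactly two at fixed overlap.
\end{remark}

\begin{remark}[Small overlap]
Suppose \(p\to0\) and \(N=p^{-\beta}\) for a fixed \(\beta>1\). In the range of Theorem \ref{thm:sharp}, we obtain \(T\varepsilon^*\sim\pi^{-1}\beta\kappa(1/\beta)\log(1/p)\). Thus a factor \(\log(1/p)\) in the depth is unavoidable with \(\operatorname{poly}(1/p)\) copies. The constant tends to \(1/\pi\) as \(\beta\downarrow1\).
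\end{remark}

\begin{remark}[Ground state vs dominant eigenvalue]
The algorithm attaining (\ref{rate:rpe}) does not use the fact that \(E_0\) is the smallest eigenvalue. Theorem \ref{thm:interior} shows that (\ref{rate:rpe}) is exactly optimal without this information. The factor \(\log N\) in (\ref{rate}) is therefore due to the one-sided support in (\ref{model}).
\end{remark}

\subsection{Notation}

We write \(a\lesssim b\) when \(a\le Cb\) for a universal constant \(C\), \(a\asymp b\) when \(a\lesssim b\lesssim a\), and \(a\sim b\) when \(a/b\to1\). The symbols \(\vee\) and \(\wedge\) denote maximum and minimum. The space of real trigonometric polynomials of degree at most \(T\) is \(\mathcal T_T\), and \(\|Q\|_I=\sup_{x\in I}|Q(x)|\). The following elementary facts are used repeatedly. First,
\[
  \cosh\alpha-1=\frac{2(1-p)}p,\qquad 2\sqrt{1-p}\le\alpha\le\log\frac4p,\qquad \alpha^2\asymp(1-p)\log^2\frac ep.
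\]
Second, \(\kappa(y)/y^2\) extends to a positive continuous function on \([0,1]\), with value \(\pi^2/16\) at \(0\). Hence \(\kappa(y)\asymp y^2\), and \(\kappa(y')\sim\kappa(y)\) whenever \(y'\sim y\). Third, the convexity of \(\log\cosh\) and Bernoulli's inequality give, for \(\xi\in(0,1)\),
\begin{equation}\label{eqn:convex}
  p\cosh^2\left(\tfrac{(1+\xi)\alpha}{2}\right)\ge p^{-\xi}\ge1+\xi(1-p),\qquad
  \alpha(p^{1-\xi})\ge(1-\xi)\alpha(p),\qquad 1-p^\xi\ge\xi(1-p).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of a filter: a one-sided kernel}\label{sec:filter}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For \(b>0\), define the confluent hypergeometric function
\begin{equation}\label{def:f}
  f_b(x)=\frac1{Z_b}\int_{-1}^1e^{ixu}g_b(u)\,du,\qquad
  g_b(u)=(1+u)^{-\frac34+ib}(1-u)^{-\frac34-ib},\qquad Z_b=\int_{-1}^1g_b(u)\,du.
\end{equation}
The exponent \(-\frac34\) is chosen so that, as a function of \(\sqrt x\), the kernel is an oscillator with increasing frequency. This keeps it bounded by one on the positive half-line.

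\begin{proposition}\label{prop:kernel}
Suppose \(b\ge\frac1{2\pi}\). Then \(Z_b>0\), the function \(f_b\) is real on \(\R\), and
\begin{enumerate}[label=(\roman*)]
  \item \(|f_b(x)|\le1\) for \(x\ge0\),
  \item \(f_b(-b(1-\cos t))\ge\cosh(b(t+\sin t))\) for \(0\le t\le\pi\),
  \item \(Z_b^{-1}\int_{-1}^1|g_b(u)|\,du\lesssim\sqrt b\,e^{\pi b}\).
\end{enumerate}
\end{proposition}

Squaring \(f_b\) makes it nonnegative. It can then be periodized at an additive cost in the degree that is proportional to \(b\). This gives the filter we use.

\begin{proposition}\label{prop:filter}
There is a universal constant \(C_0\ge1\) such that the following holds. Let \(L\ge1\) and \(\tau>0\), and set \(a=\frac{2L}{\pi\tau}\). There exist \(M\le C_0Le^L\) and a real trigonometric polynomial \(Q(x)=\sum_kc_ke^{ikx}\) of degree at most \(\tau+C_0L\) such that
\begin{enumerate}[label=(\roman*)]
  \item \(0\le Q\le M\) on \(\R\), and \(\sum_k|c_k|\le C_0LM\),
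  \item \(Q(x)\le1+\frac18e^{-L}\) for \(0\le x\le2\),
  \item \(Q(-x)\ge\cosh^2(y/2)-\frac18e^{-L}\) whenever \(0\le y\le L\) and \(a\kappa(y/L)\le x\le a\wedge2\).
\end{enumerate}
\end{proposition}

Both propositions are proved in Appendix \ref{app:filter}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Upper bound}\label{sec:upper}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The filter of Proposition \ref{prop:filter} detects \(E_0\) only when \(E_0\) lies within distance \(a\) to the left of the test point. We therefore use bisection, as in \cite{LT22,DLT22}, and match \(a\) to the length of the current interval.

Fix \(\xi\in(0,\frac12)\) and \(L\ge1\), and set
\[
  \gamma=\xi(1-p),\qquad \kappa_*=\kappa\left(\frac{(1+\xi)\alpha}{L}\right),\qquad a_*=\frac{2L}{\pi(T-C_0L)}.
\]
The algorithm maintains an interval \([l,l+\ell]\), which is initially \([-1,1]\). While \(\ell>(1+\xi)a_*\kappa_*\), it performs the following steps.
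\begin{enumerate}
  \item Set \(a=\ell\vee a_*\), \(h=a\kappa_*\) and \(x=l+\frac{\ell+h}2\). Let \(Q\) be the filter of Proposition \ref{prop:filter} with \(\tau=\frac{2L}{\pi a}\).
  \item Compute an estimate \(\hat S\) of the quantity \(S(x)\) in (\ref{def:S}).
  \item If \(\hat S>1+\frac\gamma2\), replace the interval by \([l,x]\). Otherwise, replace it by \([x-h,l+\ell]\).
\end{enumerate}
The output \(\hat E\) is the midpoint of the final interval.

\begin{theorem}\label{thm:upper}
Suppose \(1\le L\le\frac T{2C_0}\), \((1+\xi)\alpha\le(1-\xi)L\) and \(e^{-L}\le\xi(1-p)\). Set \(\Lambda=(1-p)^{-2}\log^2\frac T{1-p}\). The algorithm can be implemented at depth at most \(T\) so that, with probability at least \(\frac23\),
\[
  |\hat E-E_0|\le\frac{(1+\xi)L}{\pi(T-C_0L)}\,\kappa\left(\frac{(1+\xi)\alpha}L\right).
\]
It uses either \(C_\xi\Lambda Le^L\) runs with one copy of \(\psi\) and one ancilla qubit each, or \(C_\xi\Lambda L^4e^{2L}\) Hadamard tests. Here \(C_\xi\) depends only on \(\xi\).
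\end{theorem}

The proof is in Appendix \ref{app:upper}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lower bound}\label{sec:lower}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first reduce the lower bound to an inequality for trigonometric polynomials, and then establish that inequality in each regime of (\ref{rate}).

\subsection{A reduction to polynomials}

\begin{proposition}\label{prop:reduction}
Let \(I\subset[-1,1]\) be a closed interval containing \(1\), let \(x_0,x_1\in[-1,1]\), and let \(\eta\in[0,1]\). Suppose
\begin{equation}\label{eqn:dual}
  |Q(x_0)-Q(x_1)|\le\frac{2(1-p)}p\big(\|Q\|_I\vee\eta\|Q\|_\R\big)\qquad\text{for all }Q\in\mathcal T_T.
\end{equation}
Then there are finitely supported probability measures \(\nu_0,\nu_1\), with \(\nu_j-p\delta_{x_j}\) a nonnegative measure on \(I\), such that the following hold.
\begin{enumerate}[label=(\roman*)]
  \item \(|\hat\nu_0(k)-\hat\nu_1(k)|\le8\eta\) for \(|k|\le T\).
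  \item For all large \(d\) and \(j=0,1\), there is a random pair \((H_j,\psi_j)\) with spectral measure \(\nu_j\), such that the spectrum of \(H_j\) lies in \(\{x_j\}\cup I\). For any \((T,N)\)-algorithm with binary output, the acceptance probabilities on the two random pairs differ by at most \(4\sqrt{N\eta}+o(1)\) as \(d\to\infty\).
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:reduction}. Duality gives two measures whose moments agree exactly up to order \(T\), but which may put mass \(2\eta\) at forbidden energies. Few copies cannot detect this stray mass. Once the moments agree exactly, a random change of basis hides everything outside the Krylov space that a circuit of depth \(T\) can reach. The last step combines the hybrid method for parallel queries \cite{BBBV97,Zal99} with the hidden rotation used for classical Krylov lower bounds \cite{Nem92}.

\subsection{Regime \texorpdfstring{\(\log N\lesssim T\)}{log N < T}}

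The next inequality shows that the filter of Section \ref{sec:filter} is asymptotically extremal.

\begin{proposition}\label{prop:edge}
For every \(\xi\in(0,1)\), there exists \(c_\xi\in(0,1)\) such that the following holds. If \(c_\xi^{-1}\le L\le c_\xi T\) and \(\alpha\le L\), then there is \(h\) with \(2(1-\xi)\cR(L)\le h\le1\) such that
\[
  |Q(-h)-Q(0)|\le(\cosh\alpha-1)\big(\|Q\|_{[0,1]}\vee e^{-L}\|Q\|_\R\big)\qquad\text{for all }Q\in\mathcal T_T.
\]
\end{proposition}

The proof, given in Appendix \ref{app:edge}, uses a conformal majorant of the kind classical in extremal problems for entire functions (see \cite{EY08}). Since \(\cosh\alpha-1=2(1-p)/p\), the conclusion is exactly (\ref{eqn:dual}) with \(I=[0,1]\), \(x_0=-h\), \(x_1=0\) and \(\eta=e^{-L}\).

\begin{proposition}\label{prop:lower}
Let \(\xi\in(0,1)\). In each of the following statements, assume \(c_\xi^{-1}\le L\le c_\xi T\) and \(\alpha\le L\).
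\begin{enumerate}[label=(\roman*)]
  \item If \(L=\log(400N)\), then \(\varepsilon^*(T,N,p)\ge(1-\xi)\cR(L)\).
  \item If \(L=\frac12\log\frac{10^5N}{\xi(1-p)}\), then \(\varepsilon^*_{\mathrm H}(T,N,p)\ge(1-\xi)\frac{L}{\pi T}\kappa\big(\frac{(1-\xi)\alpha}L\big)\).
\end{enumerate}
\end{proposition}

\subsection{Regime \texorpdfstring{\(\log N\gtrsim T\)}{log N > T}}

A polynomial in \(\mathcal T_T\) that is bounded by one on \([0,1]\) is bounded by \(e^{7T}\) everywhere. The global constraint in Proposition \ref{prop:edge} is therefore vacuous at \(L=7T\), and we may take \(\eta=0\).

\begin{proposition}\label{prop:saturation}
If \(T\) exceeds a universal constant and \(\alpha\le T\), then \(\varepsilon^*(T,N,p)\gtrsim\alpha^2/T^2\) for every \(N\).
\end{proposition}

Propositions \ref{prop:lower} and \ref{prop:saturation} are proved in Appendix \ref{app:lower}. Theorems \ref{thm:rate} and \ref{thm:sharp} are deduced in Appendix \ref{app:main}.

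%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimation of an interior eigenvalue}\label{sec:interior}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Now suppose only that \(\nu(\{E_*\})\ge p>\frac12\) for some eigenvalue \(E_*\), which need not be the smallest. The contamination may then lie on both sides of the target.

\begin{theorem}\label{thm:interior}
Fix \(p\in(\frac12,1)\). Suppose \(T\to\infty\), \(N/\log T\to\infty\) and \(\log N=o(T)\). The minimax error for estimating \(E_*\) is
\[
  \frac{1+o(1)}{T}\arcsin\left(\frac{1-p}p\right),
\]
both for \((T,N)\)-algorithms and for \((T,N)\)-Hadamard algorithms.
\end{theorem}

The new part of this result is the lower bound. The upper bound extends (\ref{rate:rpe}) to all \(p>\frac12\) and all depths by combining known ideas. We first locate \(E_*\) with a kernel mode estimator. Such estimators are used for spectral measures in \cite{QMEGS}, and for a location parameter with a minority of shifted observations in \cite{KG23}. We then refine the estimate by robust phase estimation with non-dyadic times \cite{NLY23,LNY23}. The proof is in Appendix \ref{app:interior}.

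%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Access to a state preparation unitary}

In \cite{MdW23,JW26,SdW26}, the algorithm can call a unitary that prepares \(\psi\), together with its inverse. This permits amplitude amplification, but it does not change the rate.

\begin{proposition}\label{prop:prep}
Suppose that, instead of copies, the algorithm has at most \(N\) controlled calls to \(G\) or \(G^{-1}\), where \(G\) is an unknown unitary mapping a fixed basis vector to \(\psi\). Suppose these calls are not counted in the depth. Then Proposition \ref{prop:lower}(i) holds with \(L=2\log(120N)\), and Proposition \ref{prop:saturation} and Theorem \ref{thm:rate} hold as stated.
\end{proposition}

The proof is in Appendix \ref{app:lower}. For fixed \(p\), the resulting bounds on the leading constant in this model differ by a factor of two, and we do not know which is correct.

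\subsection{Scope of the results}

The exact constants are asymptotic in \(\log N\), and the constant \(C_\xi\) in Theorem \ref{thm:upper} has not been optimized. The saving in depth is paid for exponentially in copies, and the filter amplifies systematic circuit errors by a factor of about \(e^L\). The lower bounds concern black-box access to \(U\) in large dimension, so they do not apply to algorithms that use a classical description of \(H\). Finally, our sharp results do not cover the boundary cases \(N=p^{-1+o(1)}\) for general circuits and \(N=p^{-2+o(1)}\) for Hadamard tests, nor overlaps with \(1-p\) polynomially small in \(N\).

\appendix

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The filter}\label{app:filter}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
Write \(f=f_b\) and \(g=g_b\). The beta integral gives \(Z_b=(2\pi)^{-1/2}|\Gamma(\frac14+ib)|^2>0\). Since \(g(-u)=\overline{g(u)}\), the entire function \(f\) is real on \(\R\), and \(f(0)=1\). As \(|g_b|=g_0\), the quantity in (iii) equals \(\Gamma(\frac14)^2/|\Gamma(\frac14+ib)|^2\). Stirling's formula \(|\Gamma(\frac14+ib)|^2\sim2\pi b^{-1/2}e^{-\pi b}\), as \(b\to\infty\), proves (iii).

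The function \((1-u^2)g(u)\) vanishes at \(\pm1\) and has derivative \((2ib-\frac u2)g(u)\). Integrating the derivative of \(e^{ixu}(1-u^2)g(u)\) over \([-1,1]\) gives
\begin{equation}\label{eqn:ode}
  xf''(x)+\tfrac12f'(x)+(x+2b)f(x)=0.
\end{equation}

For (i), let \(y(s)=f(s^2)\). By (\ref{eqn:ode}), we have \(y''=-q y\) with \(q(s)=4(s^2+2b)\). Also \(y(0)=1\) and \(y'(0)=0\). We use Sonin's argument. The function \(y^2+(y')^2/q\) has derivative \(-(y')^2q'/q^2\le0\) for \(s\ge0\), and it equals \(1\) at \(s=0\). Hence \(|y|\le1\).

For (ii), let \(y(s)=f(-s^2)\) for \(0\le s\le\sqrt{2b}\). By (\ref{eqn:ode}), we have \(y''=k^2y\) with \(k(s)=2\sqrt{2b-s^2}\). Again \(y(0)=1\) and \(y'(0)=0\), so \(y\ge1\) on this interval. Let \(K(s)=\int_0^sk\) and \(v=\cosh K\). For \(0\le s<\sqrt{2b}\),
\[
  (y'v-yv')'=-yk'\sinh K\ge0,
\]
because \(k\) is decreasing. Since \(y'v-yv'\) vanishes at \(0\), the ratio \(y/v\) is nondecreasing, and so \(y\ge\cosh K\). Substituting \(s=\sqrt{2b}\sin(t/2)\) gives \(s^2=b(1-\cos t)\) and \(K(s)=b(t+\sin t)\), which proves (ii).
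\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:filter}]
Set \(b=\frac L{2\pi}\) and \(F(x)=f_b(\tau x/2)^2\). By Proposition \ref{prop:kernel}, we can write \(F(x)=\int e^{itx}\,\mathsf m(dt)\) for a complex measure \(\mathsf m\) on \([-\tau,\tau]\), whose total variation \(M\) satisfies \(M\lesssim Le^L\). Thus \(0\le F\le M\) on \(\R\). Moreover, \(F\le1\) on \([0,\infty)\). Writing \(y=L(t+\sin t)/\pi\), part (ii) of that proposition becomes
\begin{equation}\label{eqn:Fgrowth}
  F(-a\kappa(y/L))\ge\cosh^2(y/2),\qquad0\le y\le L.
\end{equation}

It remains to periodize \(F\). Let \(m\ge2\) be even, and let \(k\) be the probability density proportional to \((\sin(3x)/3x)^m\). Its Fourier transform is supported in \([-3m,3m]\). The unnormalized function is at least \((1-\frac1{6m})^m\ge\frac56\) for \(|x|\le\frac1{3\sqrt m}\), so its integral is at least \(\frac1{2\sqrt m}\). Its integral over \(|x|>1\) is at most \(2\cdot3^{-m}/(m-1)\). Hence \(\int_{|x|>1}k\le6\cdot3^{-m}\). Define
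\[
  w(x)=\int_{-\pi}^{\pi}k(x-u)\,du,\qquad Q(x)=\sum_{j\in\Z}F(x+2\pi j)\,w(x+2\pi j).
\]
Then \(w\ge0\), \(\sum_jw(x+2\pi j)=1\) and \(w(x)=O(x^{-2})\). So \(Q\) is continuous, and \(Q(x)\) is a convex combination of values of \(F\). In particular, \(0\le Q\le M\). For \(|x|\le2\), we have \(1-w(x)\le6\cdot3^{-m}\), since \(\pi-2>1\). Therefore
\[
  |Q(x)-F(x)|\le M(1-w(x))\le6\cdot3^{-m}M\le\tfrac18e^{-L}
\]
for a suitable \(m\lesssim L\). This proves (ii). Together with (\ref{eqn:Fgrowth}) and the monotonicity of \(\kappa\), it also proves (iii).

Finally, let \(\tilde w(t)=\int w(x)e^{-itx}dx\). This function is bounded by \(2\pi\) and supported in \([-3m,3m]\). The Fourier coefficients of \(Q\) are \(c_n=\frac1{2\pi}\int\tilde w(n-t)\,\mathsf m(dt)\). They vanish for \(|n|>\tau+3m\), and \(\sum_n|c_n|\le(6m+1)M\). Taking \(C_0\) large completes the proof.
\end{proof}

\subsection{Upper bound}\label{app:upper}

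\begin{proof}[Proof of Theorem \ref{thm:upper}]
Since \(a\ge a_*\), every filter has degree at most \(T\). While the loop runs, we have \(h\le\ell\), so \(x\) lies in the current interval. Either update replaces \(\ell\) by \((\ell+h)/2\). The sequence of lengths is therefore deterministic.

\medskip\noindent\textbf{Number of steps.} As long as \(\ell\ge a_*\), each step multiplies \(\ell\) by \((1+\kappa_*)/2\le(1+\kappa(1-\xi))/2<1\). Afterwards, each step halves \(\ell-a_*\kappa_*\). Since \(a_*\gtrsim1/T\) and \(\kappa_*\gtrsim(1-p)/T^2\), the number of steps \(J\) is at most \(C_\xi\log\frac T{1-p}\).

\medskip\noindent\textbf{Correctness.} Suppose \(E_0\in[l,l+\ell]\), so that \(x-E_0\le\ell\le a\wedge2\). Recall that \(e^{-L}\le\gamma\). If \(E_0\ge x\), then Proposition \ref{prop:filter}(ii) gives \(S(x)\le1+\frac\gamma8\). If \(E_0\le x-h\), then Proposition \ref{prop:filter}(iii), the nonnegativity of \(Q\) and (\ref{eqn:convex}) give
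\[
  S(x)\ge pQ(E_0-x)\ge p\cosh^2\left(\tfrac{(1+\xi)\alpha}2\right)-\tfrac\gamma8\ge1+\tfrac{7\gamma}8.
\]
If \(x-h<E_0<x\), then both possible new intervals contain \(E_0\). It thus suffices, at each step, to distinguish \(S(x)\le1+\frac\gamma8\) from \(S(x)\ge1+\frac{7\gamma}8\) with error probability at most \(\frac1{3J}\). By a union bound, the final interval then contains \(E_0\) with probability at least \(\frac23\). Its half-length is at most \((1+\xi)a_*\kappa_*/2\), which is the claimed error.

\medskip\noindent\textbf{Coherent implementation.} By the Fej\'er--Riesz theorem, \(Q(E-x)/M=|P(e^{iE})|^2\) for a polynomial \(P\) of degree at most \(T\). By Theorem \ref{thm:gqsp}, a single run of depth at most \(T\) produces a Bernoulli variable with mean \(\|P(U)\psi\|^2=S(x)/M\). Let \(\hat S\) be \(M\) times the average of \(n\) such variables. The multiplicative Chernoff bound gives error probability at most \(\exp(-cn\gamma^2/M)\), for a universal \(c>0\). So \(n\asymp M\gamma^{-2}\log(3J)\) is enough.

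\medskip\noindent\textbf{Hadamard implementation.} We sample the evolution time at random, as in \cite{LT22}. Let \(A=\sum_k|c_k|\lesssim L^2e^L\). Draw \(k\) with probability \(|c_k|/A\), run the Hadamard test with \(\vartheta=\arg(c_ke^{-ikx})\), and multiply the outcome by \(A\). The result is bounded by \(A\) and has mean \(\re\sum_kc_ke^{-ikx}\hat\nu(k)=S(x)\). By Hoeffding's inequality, \(n\asymp A^2\gamma^{-2}\log(3J)\) tests are enough.

In both cases, multiplying \(n\) by \(J\) gives the stated count.
\end{proof}

\subsection{Reduction to polynomials}\label{app:reduction}

Call \((V,\phi)\) a \emph{seed} if \(V\) is a unitary on \(\C^r\) and \(\phi\in\C^r\) is a unit vector. For \(d>r\), regard \(\C^r\) as a subspace of \(\C^d\), and extend \(V\) by the scalar \(e^{i}\) on its orthogonal complement. The \emph{random instance} of the seed is \((WVW^*,W\phi)\), where \(W\) is a Haar unitary on \(\C^d\).

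\begin{lemma}\label{lemma:seed}
Suppose two seeds satisfy \(\langle\phi,V^k\phi\rangle=\langle\phi',(V')^k\phi'\rangle\) for \(|k|\le T\). For any \((T,N)\)-algorithm with binary output, the acceptance probabilities on their random instances differ by \(o(1)\) as \(d\to\infty\).
\end{lemma}

\begin{proof}
By padding with the scalar \(e^i\), we may assume both seeds live on the same \(\C^r\). Let \(B=d^{o(1)}\) bound the total number of runs, copies, queries and recorded bits.

\medskip\noindent\textbf{Step 1: a single run.} Consider one run, followed by an arbitrary two-outcome measurement. Let \(s_j\in\{\pm1\}\) be the direction of layer \(j\). Among \(s_1,\dots,s_j\), suppose \(a_j\) are positive and \(b_j=j-a_j\) are negative. Define
\[
  K_j=\spn\{V^k\phi:-b_j\le k\le a_j\},\qquad0\le j\le T.
\]
The Gram matrix of the vectors \(V^k\phi\), \(-b_T\le k\le a_T\), involves only moments of order at most \(T\). Hence some unitary on \(\C^r\) maps \((V')^k\phi'\) to \(V^k\phi\) for all these \(k\). Applying it to the second seed does not change the law of the random instance. We may therefore assume that \(\phi'=\phi\), and that \(V^{s_j}\) and \((V')^{s_j}\) agree on \(K_{j-1}\) for every \(j\).

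The operator \(V^{s_j}\) maps \(K_{j-1}\subset K_j\) isometrically into \(K_j\). Extend this map to a unitary of \(K_j\), and then by the scalar \(e^{is_j}\) on \(K_j^\perp\). Call the result \(O_j\). The \emph{ideal run} uses \(WO_jW^*\) for the queries in layer \(j\), and it is the same for both seeds. Since \(WO_jW^*\) depends only on the restriction \(W|_{K_j}\), the state \(\Psi_j\) of the ideal run just before layer \(j\) depends only on \(W|_{K_{j-1}}\).

Let \(P_j\) be the projection onto the orthogonal complement of \(K_{j-1}\) in \(\C^r\). Then \(V^{s_j}-O_j=(V^{s_j}-O_j)P_j\), and the same holds for \(V'\). With \(n=\dim K_{j-1}\), Haar invariance gives
\[
  \E\left[WP_jW^*\,\middle|\,W|_{K_{j-1}}\right]\preceq\frac{r-n}{d-n}\,\mathrm{Id}\preceq\frac rd\,\mathrm{Id}.
\]
Consequently, the difference between one real query and one ideal query, applied to any register of \(\Psi_j\), gives a vector of expected norm at most \(2\sqrt{r/d}\). Queries in the same layer act on disjoint registers and commute, so these errors add within a layer. They also add across layers, by the usual telescoping sum. The real and ideal final states are thus at expected distance at most \(2B\sqrt{r/d}\). Hence the acceptance probabilities under the two seeds, averaged over \(W\), differ by at most \(8B\sqrt{r/d}\).

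\medskip\noindent\textbf{Step 2: many runs.} Pad the algorithm so that it has exactly \(R\le B\) runs. For a complete classical record \(\mathsf h\), let \(v_R(\mathsf h)\in[0,1]\) be the probability of acceptance. Working backwards, for a record \(\mathsf h\) of the first \(j-1\) runs, define
\[
  g_{j,\mathsf h}(W)=\sum_oP_W(o\mid\mathsf h)\,v_j(\mathsf h,o),\qquad v_{j-1}(\mathsf h)=\E\,g_{j,\mathsf h}(W).
\]
Here \(P_W(o\mid\mathsf h)\) is the law of the outcome of run \(j\) under the first seed. Define \(g'_{j,\mathsf h}\) in the same way under the second seed, using the same function \(v_j\). By Step 1, we have \(|\E g'_{j,\mathsf h}-v_{j-1}(\mathsf h)|\le8B\sqrt{r/d}\).

Each of these functions is \(6B\)-Lipschitz in \(W\) for the operator norm, and hence for the Hilbert--Schmidt norm. There are at most \(B2^{B+2}\) of them. By Theorem \ref{thm:haar} and a union bound, they are all within \(d^{-1/4}\) of their means, except on an event of probability at most \(B2^{B+3}\exp(-c\sqrt d/B^2)=o(1)\). Off this event, backward induction on \(j\) shows that the acceptance probability given \(W\), under either seed, is within \(B(d^{-1/4}+8B\sqrt{r/d})=o(1)\) of the number \(v_0\).
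\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reduction}]
Let \(D=2(1-p)/p\), and let \(\mathrm{ev}_x\) denote evaluation at \(x\). In the finite-dimensional dual of \(\mathcal T_T\), consider the convex hull of
\[
  \{\pm\mathrm{ev}_x:x\in I\}\cup\{\pm\eta\,\mathrm{ev}_x:x\in[-\pi,\pi]\}.
\]
This set is compact, and its support function is \(Q\mapsto\|Q\|_I\vee\eta\|Q\|_\R\). By (\ref{eqn:dual}) and the separation theorem, it contains \((\mathrm{ev}_{x_0}-\mathrm{ev}_{x_1})/D\). Hence there are finitely supported signed measures \(\sigma\) on \(I\) and \(\rho\) on \([-\pi,\pi]\), whose total variations sum to at most \(D\), such that
\[
  Q(x_0)-Q(x_1)=\int Q\,d\sigma+\eta\int Q\,d\rho\qquad\text{for all }Q\in\mathcal T_T.
\]
Taking positive and negative parts, the nonnegative measures \(p(\delta_{x_0}+\sigma^-+\eta\rho^-)\) and \(p(\delta_{x_1}+\sigma^++\eta\rho^+)\) have the same moments up to order \(T\). In particular, their masses are equal. The masses sum to at most \(p(2+D)=2\), so each is at most one. Adding the missing mass at the point \(1\) gives probability measures
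\[
  \mu_j=\lambda_j+\rho_j,\qquad j=0,1,
\]
with the same moments up to order \(T\). Here \(\lambda_j-p\delta_{x_j}\) is a nonnegative measure on \(I\), and \(\rho_j\ge0\) has mass \(\beta_j\le pD\eta\le2\eta\). Define \(\nu_j=\lambda_j+\beta_j\delta_1\). Then \(|\hat\nu_j(k)-\hat\mu_j(k)|\le4\eta\), which proves (i).

For (ii), fix \(j\). Take orthonormal vectors \(e_x\) for \(x\in\supp\lambda_j\), \(f_x\) for \(x\in\supp\rho_j\), and one more vector \(g\). Let \(V_j\) have eigenvalue \(e^{ix}\) on \(e_x\), and eigenvalue \(e^i\) on all the other vectors. Let \(V_j'\) agree with \(V_j\), except that it has eigenvalue \(e^{ix}\) on \(f_x\). Set
\[
  \chi_j=\sum_x\sqrt{\lambda_j(\{x\})}\,e_x+\sqrt{\beta_j}\,g,\qquad
  \phi_j=\sum_x\sqrt{\lambda_j(\{x\})}\,e_x+\sum_x\sqrt{\rho_j(\{x\})}\,f_x.
\]
The random instance of \((V_j,\chi_j)\) has the form \((e^{iH_j},\psi_j)\), with the required spectrum and spectral measure. Consider the chain of seeds
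\begin{equation}\label{eqn:chain}
  (V_0,\chi_0),\quad(V_0',\chi_0),\quad(V_0',\phi_0),\quad(V_1',\phi_1),\quad(V_1',\chi_1),\quad(V_1,\chi_1).
\end{equation}
The four middle seeds need not satisfy any promise, but the algorithm can still be run on them, with its resource limits enforced. Lemma \ref{lemma:seed} applies to the first, third and fifth consecutive pairs. In the second and fourth pairs, only the state changes, and \(\langle\chi_j,\phi_j\rangle=1-\beta_j\). The trace distance between \(N\) copies of the two states is
\[
  \sqrt{1-(1-\beta_j)^{2N}}\le\sqrt{2N\beta_j}\le2\sqrt{N\eta}.
\]
Adding the five differences proves (ii).
\end{proof}

\subsection{The inequality at the edge}\label{app:edge}

\begin{lemma}\label{lemma:entire}
For every \(\xi>0\), there exists \(L_0\) such that the following holds for all \(L\ge L_0\) and \(\tau>0\). Suppose \(F\) is entire, \(|F(z)|\le e^{L+\tau|\im z|}\) on \(\C\), and \(|F|\le1\) on \([0,\infty)\). Then, with \(a=\frac{2L}{\pi\tau}\),
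\[
  |F(-a\kappa(y/L))-F(0)|\le\cosh((1+\xi)y)-1,\qquad0\le y\le L.
\]
\end{lemma}

\begin{proof}
Define \(z(v)=\frac a2(\cosh v-1)\) and \(u(v)=\frac L\pi(v+\sinh v)\). For \(v=s+it\) with \(0\le t\le\pi\),
\[
  \tau|\im z(v)|=\frac L\pi|\sinh s|\sin t,\qquad\im u(v)=\frac L\pi(t+\cosh s\,\sin t).
\]
Thus the analytic function \(F(z(v))e^{iu(v)}\) is bounded in modulus by \(e^{L(1-t/\pi)}\). It is therefore bounded in the strip, and bounded by one on the line \(t=\pi\). It is also bounded by one on the line \(t=0\), where \(z(v)\ge0\). By the three lines theorem, it is bounded by one throughout the strip. Since \(z\) is even and \(u\) is odd, we obtain
\begin{equation}\label{eqn:majorant}
  |F(z(v))|\le e^{|\im u(v)|},\qquad|\im v|\le\pi.
\end{equation}

For \(v=it\) and \(y=L(t+\sin t)/\pi\), we have \(z(v)=-a\kappa(y/L)\) and \(u(v)=iy\). So the left side of the claimed inequality is at most \(e^y+1\). This proves the lemma for all \(y\ge y_0\), where \(y_0\) depends only on \(\xi\).

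Suppose the lemma fails for smaller \(y\). Then there are counterexamples \((F_n,\tau_n,L_n,y_n)\) with \(L_n\to\infty\), \(y_n>0\) and \(y_n\to y\in[0,y_0]\). Let \(z_n,u_n\) be the corresponding maps, and set
\[
  G_n(\zeta)=F_n\left(z_n\left(\frac{\pi\zeta}{2L_n}\right)\right).
\]
These functions are even and entire, and \(u_n(\pi\zeta/(2L_n))\to\zeta\) locally uniformly. By (\ref{eqn:majorant}) and Montel's theorem, a subsequence converges locally uniformly to an even entire function \(G\) with \(|G(\zeta)|\le e^{|\im\zeta|}\). By Theorem \ref{thm:bernstein}, we have \(|G^{(k)}(0)|\le1\) for all \(k\). The entire function \(\Phi(\zeta)=(G(\zeta)-G(0))/\zeta^2\) therefore satisfies
\begin{equation}\label{eqn:Phi}
  |\Phi(iy)|\le\sum_{k\ge1}\frac{y^{2k-2}}{(2k)!}.
\end{equation}

Define \(t_n\) by \(y_n=L_n(t_n+\sin t_n)/\pi\), and let \(\zeta_n=2L_nt_n/\pi\). Then \(t_n\to0\), so \(\zeta_n/y_n\to1\). The failure of the lemma says that
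\[
  |G_n(i\zeta_n)-G_n(0)|>\cosh((1+\xi)y_n)-1\ge(1+\xi)^2(\cosh y_n-1).
\]
Along the subsequence, \((G_n(\zeta)-G_n(0))/\zeta^2\to\Phi(\zeta)\) locally uniformly. Dividing by \(\zeta_n^2\) and passing to the limit contradicts (\ref{eqn:Phi}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:edge}]
Let \(\xi'>0\) be small, depending on \(\xi\). Set
\[
  m=\lceil L\rceil,\qquad\tau=T+3m,\qquad y=\frac\alpha{1+2\xi'},\qquad h=\frac{2L}{\pi\tau}\kappa\left(\frac yL\right).
\]
Then \(h\le\frac2{3\pi}\). If \(\xi'\) and \(c_\xi\) are small enough, we also have \(h\ge2(1-\xi)\cR(L)\).

By homogeneity, assume \(\|Q\|_{[0,1]}\le1\) and \(\|Q\|_\R\le e^L\). The maximum principle gives \(|Q(z)|\le e^{L+T|\im z|}\). Define
\begin{equation}\label{def:s}
  s(z)=\left(\frac{\sin3z}{3z}\right)^m,\qquad F=Qs.
\end{equation}
We have \(|s(z)|\le e^{3m|\im z|}\) on \(\C\), and \(|s(x)|\le3^{-m}\le e^{-L}\) for real \(|x|\ge1\). So \(F\) satisfies the hypotheses of Lemma \ref{lemma:entire}. Applying the lemma with \(\xi'\),
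\[
  |Q(-h)-Q(0)|=\frac{|F(-h)-F(0)+(1-s(h))Q(0)|}{s(h)}\le\frac{\cosh((1+\xi')y)}{s(h)}-1.
\]

It remains to show that the right side is at most \(\cosh((1+2\xi')y)-1\). Since \(3h<1\), \(h\lesssim y^2/(LT)\) and \(y\le L\), we have
\[
  -\log s(h)\le3mh^2\lesssim\frac{y^4}{LT^2}\le\left(\frac LT\right)^2(y\wedge y^2).
\]
On the other hand,
\[
  \log\cosh((1+2\xi')y)-\log\cosh((1+\xi')y)\ge\xi'y\tanh y\gtrsim\xi'(y\wedge y^2).
\]
The claim follows because \(L/T\le c_\xi\) and \(c_\xi\) is small.
\end{proof}

\subsection{Lower bounds}\label{app:lower}

In each proof below, we construct two instances whose target energies differ by \(h\). An estimator with error less than \(h/2\) and success probability \(\frac23\) would give a test whose acceptance probabilities differ by at least \(\frac13\). It is therefore enough to rule out such a test.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
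For (i), combine Propositions \ref{prop:edge} and \ref{prop:reduction} with \(I=[0,1]\), \(x_0=-h\), \(x_1=0\) and \(\eta=e^{-L}=\frac1{400N}\). Both random instances satisfy (\ref{model}), with ground state energies \(-h\) and \(0\). The acceptance probabilities differ by at most \(\frac15+o(1)\).

For (ii), apply the same two propositions with the overlap \(p'=p^{1-\xi}\) and with \(\eta=e^{-L}\). By (\ref{eqn:convex}), we have \((1-\xi)\alpha\le\alpha(p')\le\alpha\). So \(h/2\) is at least the claimed bound.

The moments of nonzero order of the uniform law on \([0,1]\) have modulus at most \(2\sin\frac12<0.96\). Hence there is a finitely supported probability measure \(\varsigma\) on \([0,1]\) with \(|\hat\varsigma(k)|\le0.99\) for \(1\le|k|\le T\). Let \(\omega=1-p^\xi\ge\xi(1-p)\), and consider diagonal Hamiltonians with spectral measures \((1-\omega)\nu_j+\omega\varsigma\) and no other eigenvalues. They satisfy (\ref{model}), because \((1-\omega)p'=p\).

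For a Hadamard test with \(k\ne0\), the two means differ by at most \(8\eta\), and each has modulus at most \(1-\omega/100\). The \(\chi^2\)-divergence between the two outcome laws is thus at most \(6400\eta^2/\omega\), and so is the Kullback--Leibler divergence. Tests with \(k=0\) carry no information. By the chain rule, the divergence between the full transcripts is at most \(6400N\eta^2/\omega\le0.064\). By Pinsker's inequality, their total variation distance is less than \(\frac15\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:saturation}]
For \(Q\in\mathcal T_T\), the function \(e^{iTx}Q(x)\) is a polynomial of degree at most \(n=2T\) in \(e^{ix}\). The nodes \(z_j=e^{ij/n}\), \(0\le j\le n\), satisfy \(|z_j-z_k|\ge|j-k|/(2n)\). Lagrange interpolation at these nodes gives
\[
  \|Q\|_\R\le\sum_{j=0}^n\frac{(4n)^n}{j!(n-j)!}\|Q\|_{[0,1]}\le(8e)^n\|Q\|_{[0,1]}\le e^{7T}\|Q\|_{[0,1]}.
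\]
Apply Proposition \ref{prop:edge} with \(\xi=\frac12\), \(L=7T\) and degree \(T'=\lceil7T/c_{1/2}\rceil\). It gives \(h\gtrsim\alpha^2/(LT')\gtrsim\alpha^2/T^2\). For \(Q\in\mathcal T_T\subset\mathcal T_{T'}\), the display shows that (\ref{eqn:dual}) holds with \(I=[0,1]\), \(x_0=-h\), \(x_1=0\) and \(\eta=0\). By Proposition \ref{prop:reduction}(ii), the acceptance probabilities differ by \(o(1)\).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:prep}]
Add one dimension, spanned by the fixed basis vector \(e\), and let \(Ue=e^{i}e\). Take \(W\) to be Haar on \(e^\perp\). For a unit vector \(\psi\perp e\), let \(G_\psi=\mathrm{Id}-(e-\psi)(e-\psi)^*\). This is a reflection with \(G_\psi e=\psi\), and \(\|G_\psi-G_{\psi'}\|\le2\sqrt2\,\|\psi-\psi'\|\).

The operator \(G_{W\phi}\) depends only on \(W|_{K_0}\) and is Lipschitz in \(W\). Hence the proof of Lemma \ref{lemma:seed} applies, with only the Lipschitz constant changed. In the second and fourth pairs of (\ref{eqn:chain}), we have \(\|\chi_j-\phi_j\|\le2\sqrt\eta\). So \(N\) calls change the acceptance probability by at most \(12N\sqrt\eta\). Thus Proposition \ref{prop:reduction}(ii) holds with the bound \(24N\sqrt\eta+o(1)\).

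Taking \(\eta=(120N)^{-2}\) gives the stated version of Proposition \ref{prop:lower}(i), and taking \(\eta=0\) gives Proposition \ref{prop:saturation}. Theorem \ref{thm:rate} then follows as in Appendix \ref{app:main}, since one call to \(G\) produces one copy of \(\psi\).
\end{proof}

\subsection{Proofs of Theorems \ref{thm:rate} and \ref{thm:sharp}}\label{app:main}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
For the upper bound, apply Theorem \ref{thm:upper} with \(\xi=\frac14\) and \(L=\frac{\log N}4\wedge\frac T{2C_0}\). When \(C\) is large, \(L\) is a large multiple of \(\log\frac1{p(1-p)}\), so the hypotheses hold. We also have \(\Lambda\le4(\log T)^2(1-p)^{-4}\le4N^{4/C}\). The number of Hadamard tests is therefore at most a constant times \(N^{4/C}(\log N)^4\sqrt N\), which is at most \(N\) for large \(C\). The error is \(\lesssim\alpha^2/(TL)\), as required.

For the lower bound, note that \(\alpha\le T\wedge\log N\), and that \(T\) and \(N\) exceed any given constant, when \(C\) is large. If \(\log(400N)\le c_{1/2}T\), then Proposition \ref{prop:lower}(i) gives \(\varepsilon^*\gtrsim\alpha^2/(T\log N)\). Otherwise \(T\wedge\log N\asymp T\), and Proposition \ref{prop:saturation} applies. Since \(\varepsilon^*\le\varepsilon^*_{\mathrm H}\) and \(\alpha^2\asymp(1-p)\log^2(e/p)\), the proof is complete.
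\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let \(L_*=\log N\) in case (i), and \(L_*=\frac12\log N\) in case (ii). Since \(\alpha\le\log(4/p)\), the ratio \(\alpha/L_*\) is eventually bounded away from one. Also \(L_*\to\infty\), \(L_*=o(T)\) and \(\Lambda=N^{o(1)}\).

For each sufficiently small fixed \(\xi\), Theorem \ref{thm:upper} eventually applies with \(L=(1-\xi)L_*\), and it uses \(N^{1-\xi+o(1)}\le N\) copies. Proposition \ref{prop:lower} also eventually applies, and the value of \(L\) there satisfies \(L\sim L_*\). The function \(\log(\kappa(y)/y^2)\) is uniformly continuous on \([0,1]\). So the ratios of both bounds to \(\cR(L_*)\) tend to one, on letting first \(T\to\infty\) and then \(\xi\to0\). Finally, (\ref{rate:fixed}) follows from \(\kappa(y)\sim\pi^2y^2/16\) as \(y\to0\).
\end{proof}

\subsection{Interior eigenvalues}\label{app:interior}

\begin{proof}[Proof of Theorem \ref{thm:interior}]
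Write \(\beta_*=\arcsin\frac{1-p}p<\frac\pi2\).

\medskip\noindent\textbf{Lower bound.} Let \(L=\log(400N)\), \(m=\lceil L\rceil\) and \(\tau=T+3m\sim T\). Fix \(\xi\in(0,1)\), and set \(x_*=(1-\xi)\beta_*/\tau\). Suppose \(Q\in\mathcal T_T\) satisfies \(\|Q\|_{[-1,1]}\le1\) and \(\|Q\|_\R\le e^L\). The function \(F=Qs\) from (\ref{def:s}) is then bounded by one on all of \(\R\). By Theorem \ref{thm:bernstein}, \(\arcsin F\) is \(\tau\)-Lipschitz. Since \(|\sin u-\sin v|\le2\sin(|u-v|/2)\) for \(|u-v|\le\pi\), we obtain
\[
  |Q(x_*)-Q(-x_*)|=\frac{|F(x_*)-F(-x_*)|}{s(x_*)}\le\frac{2\sin((1-\xi)\beta_*)}{s(x_*)}\le\frac{2(1-p)}p
\]
for large \(T\). The last step uses \(mx_*^2\to0\). Proposition \ref{prop:reduction}, with \(I=[-1,1]\), \(x_0=-x_*\), \(x_1=x_*\) and \(\eta=e^{-L}\), gives two instances with dominant eigenvalues \(\pm x_*\). Their acceptance probabilities differ by at most \(\frac15+o(1)\). The minimax error is therefore at least \(x_*\). Now let \(\xi\to0\).

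\medskip\noindent\textbf{Upper bound: locating the mode.} Let \(g=2p-1\), and consider the Fej\'er kernel
\[
  K(x)=\left(\frac{\sin(Tx/2)}{T\sin(x/2)}\right)^2.
\]
Its Fourier coefficients form a probability distribution on \(|k|<T\). Moreover, \(0\le K\le K(0)=1\), \(|K'|\le T\), and \(K(x)\le\pi^2/(Tx)^2\) for \(|x|\le\pi\). Let \(S(x)=\int K(E-x)\,\nu(dE)\), and take a grid in \([-1,1]\) with spacing \(g/(4T)\). At the grid point nearest to \(E_*\), we have \(S\ge p-g/4\). At any grid point farther than \(D/T\) from \(E_*\), where \(D=2\pi/\sqrt g\), we have \(S\le1-p+g/4\). These two bounds differ by \(g/2\).

Draw \(k\) from the coefficients of \(K\). Two Hadamard tests give a complex variable \(Z\) with \(|Z|\le\sqrt2\) and conditional mean \(\hat\nu(k)\). Then \(\re(e^{-ikx}Z)\) is unbiased for \(S(x)\), simultaneously for all \(x\). By Hoeffding's inequality and a union bound, \(O_p(\log T)\) tests estimate \(S\) to within \(g/5\) on the whole grid, with probability at least \(\frac56\). The maximizer of the estimate is then within \(D/T\) of \(E_*\).

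\medskip\noindent\textbf{Upper bound: refinement.} Fix \(\beta\in(\beta_*,\frac\pi2)\). For any \(1\le k\le T\) and any fixed confidence level, a bounded number of tests gives an estimate \(Z_k\) with \(|Z_k-\hat\nu(k)|\le p\sin\beta-(1-p)\). Then \(|Z_k-pe^{ikE_*}|\le p\sin\beta\), so \(\arg Z_k\) is within \(\beta\) of \(kE_*\) modulo \(2\pi\). Suppose the current estimate \(x\) satisfies \(k|x-E_*|<\pi-\beta\). Then the solution \(x'\) of \(kx'\equiv\arg Z_k\pmod{2\pi}\) nearest to \(x\) satisfies \(|x'-E_*|\le\beta/k\).

Choose constants \(\lambda\) and \(J\) with \(1<\lambda<(\pi-\beta)/\beta\) and \(\lambda^J>D\). Apply this update successively with \(k_j=\lceil T\lambda^{j-J}\rceil\) for \(j=0,\dots,J\), each with failure probability \(\frac1{6(J+1)}\). For large \(T\), we have \(k_0D/T<\pi-\beta\) and \(k_{j+1}\beta/k_j<\pi-\beta\), so every update is valid. The final error is at most \(\beta/T\) with probability at least \(\frac23\). In total, \(O_{p,\beta}(\log T)\le N\) tests are used. Now let \(\beta\downarrow\beta_*\).
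\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Auxiliary results}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}[Bernstein's inequality; Chapter 11 of \cite{Boas}]\label{thm:bernstein}
Let \(G\) be an entire function of exponential type at most \(\tau\) with \(|G|\le1\) on \(\R\). Then \(|G^{(k)}|\le\tau^k\) on \(\R\) for every \(k\ge0\). If \(G\) is real on \(\R\), then also \((G')^2+\tau^2G^2\le\tau^2\) on \(\R\).
\end{theorem}

\begin{theorem}[Generalized quantum signal processing \cite{MW24}]\label{thm:gqsp}
Let \(P\) be a complex polynomial of degree \(n\) with \(|P|\le1\) on the unit circle. There is a circuit, consisting of \(n\) controlled-\(U\) gates and single-qubit gates on one ancilla qubit, whose block with the ancilla in state \(|0\rangle\) equals \(P(U)\) for every unitary \(U\).
\end{theorem}

\begin{theorem}[Concentration on the unitary group; Theorem 5.17 of \cite{Mec19}]\label{thm:haar}
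Let \(W\) be a Haar unitary on \(\C^d\) with \(d\ge3\). Let \(f\) be a real function that is \(A\)-Lipschitz for the Hilbert--Schmidt norm. Then \(P\{|f(W)-\E f(W)|\ge u\}\le2\exp(-cdu^2/A^2)\) for all \(u>0\), where \(c>0\) is a universal constant.
\end{theorem}

\end{document}
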